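\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\frf}{\mathfrak f}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\brho}{{\boldsymbol\varrho}}
\newcommand{\mean}[1]{\langle #1\rangle}
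\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Sparse approximation of triangular transports\\
in infinite dimensions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho$ and $\pi$ be probability measures on $[-1,1]^\N$ whose
densities are positive and depend holomorphically on a series with
$p$-summable terms, $0<p<1$. Zech and Marzouk showed that the
Knothe--Rosenblatt transport from $\rho$ to $\pi$ can be approximated
by monotone rational bijections with $N$ degrees of freedom, with
error $O(N^{1-1/p})$ for both the map and the pushforward measure. We
give a short, self-contained proof under the same assumptions and with
the same ansatz spaces. Its main step is a discrete Gronwall estimate,
by which the Rosenblatt transform changes the weighted
$\ell^1$-distance of a complex point to the cube by at most a
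dimension-independent factor. The proof also shows that polynomials
can replace the rational functions, and that the Kullback--Leibler
divergence converges at twice the rate.
\end{abstract}

\section{Introduction}
This paper is concerned with the number of parameters needed to
represent a transport map between two measures on $U:=[-1,1]^\N$. The
question comes from Bayesian inference. An unknown element of a Banach
space $Y$, such as a coefficient in a differential equation, is
expanded as $\sum_jy_j\psi_j$ with $\by\in U$, and $\by$ is given the
uniform prior. The likelihood sees $\by$ only through this series, so
the posterior $\pi$ has a density of the form
\begin{equation}\label{eq:intro}
  f_\pi(\by)=\frf_\pi\Big(\sum_{j\in\N}y_j\psi_j\Big);
\end{equation}
see \cite{DS}. A map $T:U\to U$ that pushes a simple reference measure
$\rho$ forward to $\pi$ turns reference samples into posterior samples
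\cite{EM}. A common choice is the triangular Knothe--Rosenblatt (KR)
transport \cite{Knothe,Rosenblatt}.

The map $T$ has infinitely many components, and the $k$th one depends
on $k$ variables. Nevertheless, if $\frf_\pi$ is holomorphic and
$(\|\psi_j\|)_j\in\ell^p$, Zech and Marzouk \cite{ZM2} proved that $T$
can be approximated at the rate $\frac1p-1$, which is the rate known
for the single function \eqref{eq:intro} \cite{CDS,CCS}. Their proof
builds on the analysis of holomorphy domains in their companion paper
\cite{ZM1}, and we know of no other. Related later work treats
stability of pushforwards in $\R^d$ \cite{BHKMS}, exact transports for
polynomial density surrogates in finite dimension \cite{WZ}, and
finite dimensional modifications of measures on function spaces
\cite{BHH}.

\subsection{Contributions and outline}
We prove the main theorem \cite[Thm.~2.3]{ZM2} together with its
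detailed versions \cite[Thms.~5.2, 6.1 and 6.4]{ZM2}. No result of
\cite{ZM1,ZM2} or of the literature on sparse approximation is
assumed; we use only textbook measure theory and complex analysis.
There are three simplifications.
\begin{itemize}
\item {\bf Analyticity.} In \cite{ZM2} the components of $T$ are
  extended to product domains by means of \cite[Thm.~3.6]{ZM1}. That
  theorem has smallness conditions tying each radius to the preceding
  ones, and a separate construction is needed to meet them
  \cite[App.~B.2]{ZM2}. We write $T=F_\pi^{-1}\circ F_\rho$ with
  explicit maps $F_\rho$, $F_\pi$ and work on one convex neighborhood
  of the cube. A Gronwall estimate and connectedness then invert
  $F_\pi$ in all variables at once.
\item {\bf Summation over the components.} In \cite{ZM2} this rests on
  a second holomorphy estimate, which quantifies how fast
  $\partial_kT_k$ tends to $1$. We need only a uniform bound. A
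  normalization removes from the $k$th component all terms that do not
  involve $x_k$. Each multiindex then occurs in just one component,
  and the whole transport is treated like one scalar function.
\item {\bf Pushforward measures.} We compare finite dimensional
  marginals at the image point of the approximate transport. This
  makes error bounds for the inverse transport and infinite Jacobian
  determinants unnecessary.
\end{itemize}
The theorem, the rational ansatz, the index sets, and the general plan
of passing from holomorphy to a weighted sum of polynomial
coefficients are due to \cite{ZM1,ZM2}. Our bound on that sum is an
instance of the method of \cite{CDS,CCS}. Other borrowed arguments are
credited where they occur.

The theorem is stated in Sec.~\ref{sec:main}. We construct $T$ in
Sec.~\ref{sec:KR}, extend it to complex arguments in
Sec.~\ref{sec:an}, approximate it in Sec.~\ref{sec:conv}, and pass to
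the measures in Sec.~\ref{sec:meas}. The proofs are collected in the
appendix.

\section{Main result}\label{sec:main}
Let $U_k:=[-1,1]^k$. The sets $U_k$ and $U$ carry the product topology
and the Borel $\sigma$-algebra, and $\mu$ denotes the uniform
probability measure on any of them. We write
$\bx_{[k]}:=(x_1,\dots,x_k)$, and $\|\cdot\|_\infty$ for the supremum
norm on the relevant real cube. A map $H=(H_k)_{k\in\N}:U\to U$ is
\emph{triangular} if $H_k$ depends only on $\bx_{[k]}$, and
\emph{monotone} if $H_k$ is nondecreasing in $x_k$. We put
$H_{[k]}:=(H_1,\dots,H_k)$.

Let $X$ and $Y$ be real Banach spaces, embedded isometrically in their
complexifications $X_\C$ and $Y_\C$. The hypotheses are those of
\cite[Assumptions 2.1 and 2.2]{ZM2}.

\begin{assumption}\label{ass}
  Let $p\in(0,1)$ and $0<M\le L<\infty$. For
  $(*,Z)\in\{(\rho,X),(\pi,Y)\}$, the probability measure $*$ on $U$
  has the $\mu$-density
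  \[
    f_*=\frf_*\circ\Phi_*:U\to(0,\infty),\qquad
    \Phi_*(\by):=\sum_{j\in\N}y_j\psi_{*,j},
  \]
  where
  \begin{enumerate}[label=(\alph*)]
  \item $\psi_{*,j}\in Z$ and $\sum_j\|\psi_{*,j}\|_Z^p<\infty$,
  \item $\frf_*:O_Z\to\C$ is complex differentiable on an open set
    $O_Z\subseteq Z_\C$ containing $\Phi_*(U)$,
  \item $M\le|\frf_*|\le L$ on $O_Z$.
  \end{enumerate}
\end{assumption}

Note that $M\le1\le L$. We fix a positive sequence $(b_j)_j\in\ell^p$
with $b_j\ge\max\{\|\psi_{\rho,j}\|_X,\|\psi_{\pi,j}\|_Y\}$, for
instance these maxima if none of them vanishes. Set
\[
  \beta:=\sum_{j\in\N}b_j<\infty,\qquad \|\bz\|_b:=\sum_jb_j|z_j|
\]
for finite or infinite vectors $\bz$. This norm induces the product
topology on $U$, so $\Phi_*$ and $f_*$ are continuous. Wasserstein
distances on $U$ refer to a metric $\sum_j\omega_j|x_j-y_j|$ with any
fixed positive summable weights $\omega_j$. Constants $C$ may depend
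on all these data, but not on the parameters $k$, $\eps$ and $N$.

\begin{theorem}[Zech and Marzouk]\label{thm:main}
  Let Assumption \ref{ass} hold.
  \begin{enumerate}[label=(\roman*)]
  \item There is a monotone triangular homeomorphism $T:U\to U$ with
    $T_\sharp\rho=\pi$. Any measurable monotone triangular map pushing
    $\rho$ forward to $\pi$ equals $T$ almost everywhere, and
    everywhere if it is continuous.
  \item For every $N\in\N$ there is a space of rational maps with at
    most $N$ degrees of freedom that contains a monotone triangular
    bijection $\tilde T:U\to U$ with
    \[
      \dist(\tilde T_\sharp\rho,\pi)\le CN^{-\frac1p+1}.
    \]
    This holds simultaneously for the total variation, Hellinger and
    Wasserstein distances and for the Kullback--Leibler divergence.
  \end{enumerate}
\end{theorem}

The spaces are given explicitly in Sec.~\ref{sec:conv}. As in
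\cite{ZM2}, a component $\tilde T_k(\bx)=x_k$ costs no degree of
freedom.

\begin{remark}
  The uniqueness asserted in \cite[Thm.~2.3]{ZM2} has to be read as in
  (i). Indeed, replacing $T_2(0,\cdot)$ by another increasing
  bijection of $[-1,1]$ does not change $T_\sharp\rho$.
\end{remark}

\section{The Knothe--Rosenblatt transport in infinite dimensions}
\label{sec:KR}
The material of this section is classical \cite{Rosenblatt,BKM}. Call
a triangular map $H:U\to U$ \emph{regular} if, for every $k$, the
functions $H_k$ and $\partial_kH_k$ are continuous on $U_k$,
$\partial_kH_k>0$, and $H_k(\bx_{[k-1]},\pm1)=\pm1$.

\begin{lemma}\label{lem:regular}
  The regular maps form a group of homeomorphisms of $U$. If $H$ is
  regular and the marginal of a measure $\eta$ on $U_k$ has
  $\mu$-density $g$, then the marginal of $H_\sharp\eta$ has the
  density $\tilde g$ determined by
  $(\tilde g\circ H_{[k]})\prod_{j\le k}\partial_jH_j=g$.
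\end{lemma}

For $*\in\{\rho,\pi\}$ define the marginal densities
\[
  \hat f_{*,0}:=1,\qquad
  \hat f_{*,k}(\bx_{[k]}):=\int_Uf_*(\bx_{[k]},\bt)\dd\mu(\bt)\in[M,L],
\]
and the \emph{Rosenblatt transform} $F_*=(F_{*,k})_{k\in\N}$,
\begin{equation}\label{eq:F}
  F_{*,k}(\bx_{[k]}):=-1+\int_{-1}^{x_k}
  \frac{\hat f_{*,k}(\bx_{[k-1]},t)}{\hat f_{*,k-1}(\bx_{[k-1]})}\dd t.
\end{equation}

\begin{theorem}\label{thm:KR}
  The maps $F_\rho$, $F_\pi$ and $T:=F_\pi^{-1}\circ F_\rho$ are
  regular, $T$ has the properties in Thm.~\ref{thm:main}~(i), and for
  all $k\in\N$
  \begin{equation}\label{eq:jac}
    \prod_{j=1}^k\partial_jT_j
    =\frac{\hat f_{\rho,k}}{\hat f_{\pi,k}\circ T_{[k]}}
    \qquad\text{on }U_k.
  \end{equation}
  In particular $(M/L)^2\le\partial_kT_k\le(L/M)^2$.
\end{theorem}

\section{Analyticity of $T$}\label{sec:an}
For $\bz\in\C^k$ and $r>0$ let
\[
  D(\bz):=\min_{\bx\in U_k}\|\bz-\bx\|_b
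  =\sum_{j=1}^kb_j\dist(z_j,[-1,1]),\qquad
  \Omega_r^k:=\{\bz\in\C^k:D(\bz)<r\}.
\]
The set $\Omega_r^k$ is open, bounded and convex. A point stays in it
when one of its coordinates is replaced by a number in $[-1,1]$. We
also need the compact convex set
\[
  Q:=\{\zeta\in\C:\operatorname{Re}\zeta\ge M/2,\ |\zeta|\le L\},
\]
which contains $\hat f_{*,0}=1$. Cauchy's estimate gives the
following.

\begin{lemma}\label{lem:marg}
  There are $r,\ell>0$ such that, for all $k\in\N$ and
  $*\in\{\rho,\pi\}$, $\hat f_{*,k}$ extends to a holomorphic function
  $\Omega_r^k\to Q$ that is $\ell$-Lipschitz with respect to
  $\|\cdot\|_b$.
\end{lemma}

Formula \eqref{eq:F} now makes sense on $\Omega_r^k$. Averages of
$\hat f_{*,k}$ stay in $Q$, hence away from zero, and so $F_{*,k}$ is
bi-Lipschitz in its last variable. This is the argument behind the
Noshiro--Warschawski univalence criterion \cite{Noshiro,Warschawski}.
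When the triangular system is solved for one variable after another,
step $j$ amplifies the earlier errors only by a factor $1+Cb_j$ in the
norm $\|\cdot\|_b$. The product of these factors is finite, which
leads to our key estimate.

\begin{lemma}\label{lem:key}
  There is $A\ge1$ such that, for all $k\in\N$ and $*\in\{\rho,\pi\}$,
  $F_{*,[k]}$ extends to a biholomorphic map from $\Omega_r^k$ onto an
  open subset of $\C^k$, and
  \begin{equation}\label{eq:key}
    A^{-1}D(\bz)\le D(F_{*,[k]}(\bz))\le A\,D(\bz)
    \qquad\forall\bz\in\Omega_r^k.
  \end{equation}
\end{lemma}

The lower bound keeps the boundary of the image away from the cube.
Thus the inverse is defined on a neighborhood whose radius does not
depend on $k$.

\begin{proposition}\label{prop:hol}
  Let $s:=r/(2A^2)$. For every $k\in\N$, $T_{[k]}$ extends to a
  holomorphic map $\Omega_s^k\to\Omega_r^k$.
\end{proposition}

\section{Convergence of the transport}\label{sec:conv}
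We use the ansatz spaces of \cite{ZM2}. For $\alpha>0$ and
$\eps\in(0,1]$ let $\varrho_j:=1+\alpha/b_j$ and
\[
  \Lambda_{\eps,k}:=\Big\{\bnu\in\N_0^k:
  \varrho_k^{-\max\{1,\nu_k\}}\prod_{j<k}\varrho_j^{-\nu_j}\ge\eps\Big\},
  \qquad N_\eps:=\sum_{k\in\N}|\Lambda_{\eps,k}|.
\]
These sets are already empty for $\eps=1$, so larger $\eps$ need not
be considered. Let $\bbP_\Lambda$ be the real span of the monomials
$\bx^\bnu$, $\bnu\in\Lambda$, with $\bbP_\emptyset=\{0\}$. Polynomials
$p_k\in\bbP_{\Lambda_{\eps,k}}$, which have $N_\eps$ coefficients in
total, define the rational functions\footnote{This is the ansatz of
  \cite[Sec.~4.2]{ZM1}. In the July 2021 arXiv version of \cite{ZM2},
  whose numbering we follow, display (5.1) also integrates over the
  first $k-1$ variables, and Thms.~6.1 and 6.4 push forward $\mu$ in
  place of $\rho$. We read both as misprints.}
\begin{equation}\label{eq:ansatz}
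  \tilde T_k(\bx_{[k]}):=-1+2\,
  \frac{\int_{-1}^{x_k}(1+p_k(\bx_{[k-1]},t))^2\dd t}
       {\int_{-1}^{1}(1+p_k(\bx_{[k-1]},t))^2\dd t}.
\end{equation}
The map $\tilde T$ is regular if $1+p_k>0$ on $U_k$ for all $k$, and
$p_k=0$ gives $\tilde T_k=x_k$.

For a function $g$ of $k$ variables, let $\mean g(\bz_{[k-1]})$ be the
mean of $\theta\mapsto g(\bz_{[k-1]},\cos\theta)$ over a period. The
Chebyshev expansion of $g-\mean g$ contains only multiindices whose
last nonzero entry is in position $k$. For different $k$ these sets of
multiindices are disjoint. This is why the next lemma needs no decay
of $g_k$ as $k\to\infty$.

\begin{lemma}\label{lem:cheb}
  There are $\alpha,C_0,C_1>0$, depending only on $s$, $p$ and
  $(b_j)_j$, such that the following holds for all $\eps\in(0,1]$.
  First, $N_\eps\le C_0\eps^{-p}$. Second, if $g_k:\Omega_s^k\to\C$,
  $k\in\N$, are holomorphic, real on $U_k$, and bounded in modulus by
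  a common constant $B$, then there are $p_k\in\bbP_{\Lambda_{\eps,k}}$
  with
  \[
    \sum_{k\in\N}\|g_k-\mean{g_k}-p_k\|_\infty\le C_1B\eps^{1-p}.
  \]
\end{lemma}

The quotient in \eqref{eq:ansatz} does not change if $1+p_k$ is
multiplied by a positive function of $\bx_{[k-1]}$. We may therefore
let $1+p_k$ approximate $\sqrt{\partial_kT_k}$ divided by its mean,
and this is what the lemma provides.

\begin{theorem}\label{thm:T}
  Let Assumption \ref{ass} hold and let $\alpha$ be as in Lemma
  \ref{lem:cheb}. For every $\eps\in(0,1]$ there are
  $p_k\in\bbP_{\Lambda_{\eps,k}}$ such that the map $\tilde T$ in
  \eqref{eq:ansatz} is regular and
  \begin{equation}\label{eq:T}
    \sum_{k\in\N}\Big(\|T_k-\tilde T_k\|_\infty
    +\|\partial_kT_k-\partial_k\tilde T_k\|_\infty
    +\|\log\partial_kT_k-\log\partial_k\tilde T_k\|_\infty\Big)
    \le C\eps^{1-p}.
  \end{equation}
  Moreover $\eps^{1-p}\le CN_\eps^{-\frac1p+1}$ whenever $N_\eps\ge1$.
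\end{theorem}

The same lemma yields a linear parametrization.

\begin{corollary}\label{cor:poly}
  With $\bar g(\bx_{[k-1]}):=\frac12\int_{-1}^1g(\bx_{[k-1]},t)\dd t$,
  Thm.~\ref{thm:T} remains true if \eqref{eq:ansatz} is replaced by
  \[
    \tilde T_k(\bx_{[k]}):=x_k+\int_{-1}^{x_k}
    \big(p_k(\bx_{[k-1]},t)-\bar p_k(\bx_{[k-1]})\big)\dd t.
  \]
  These maps are polynomial and form an affine space of dimension at
  most $N_\eps$.
\end{corollary}

\section{Convergence of the pushforward measures}\label{sec:meas}
If a probability measure $\tilde\pi$ has density $\varphi$ with
respect to $\pi$, then the total variation distance, the Hellinger
distance and the Kullback--Leibler divergence are given by
\[
  {\rm TV}(\tilde\pi,\pi)=\tfrac12\int|\varphi-1|\dd\pi,\quad
  {\rm H}(\tilde\pi,\pi)^2=\tfrac12\int(\sqrt\varphi-1)^2\dd\pi,\quad
  {\rm KL}(\tilde\pi,\pi)=\int\varphi\log\varphi\dd\pi.
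\]
For $q\in[1,\infty)$, the Wasserstein distance $W_q$ of two measures
is the infimum, over their couplings, of the $L^q$-norm of the metric.

\begin{theorem}\label{thm:meas}
  Let $\tilde T$ be as in Thm.~\ref{thm:T} or Cor.~\ref{cor:poly}, and
  let $\tilde\pi:=\tilde T_\sharp\rho$. Then
  \begin{equation}\label{eq:div}
    {\rm TV}(\tilde\pi,\pi)+{\rm H}(\tilde\pi,\pi)\le C\eps^{1-p},
    \qquad {\rm KL}(\tilde\pi,\pi)\le C\eps^{2(1-p)}.
  \end{equation}
  On $U$ and on the Banach space $Y$, with $C$ independent of
  $q\in[1,\infty)$,
  \begin{equation}\label{eq:W}
    W_q(\tilde\pi,\pi)\le C\eps^{1-p},\qquad
    W_q\big((\Phi_\pi)_\sharp\tilde\pi,(\Phi_\pi)_\sharp\pi\big)
    \le C\eps^{1-p}.
  \end{equation}
\end{theorem}

Given $N\in\N$, take $\eps:=\min\{1,(C_0/N)^{1/p}\}$. Then
$N_\eps\le N$, by Lemma \ref{lem:cheb} and because $N_1=0$, and
$\eps^{2(1-p)}\le\eps^{1-p}\le CN^{-1/p+1}$. Hence Thm.~\ref{thm:meas}
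gives Thm.~\ref{thm:main}~(ii).

\begin{remark}
  Suppose that $(b_j)_j$ is nonincreasing, so that
  $Nb_N^p\le\|b\|_{\ell^p}^p$. Dropping the terms $j>N$ from the
  sample $\sum_j\tilde T_j(\bx_{[j]})\psi_{\pi,j}$ moves it by at most
  $\sum_{j>N}b_j\le b_N^{1-p}\|b\|_{\ell^p}^p
  \le\|b\|_{\ell^p}N^{-1/p+1}$. So $N$ latent variables suffice for
  the Wasserstein rate on $Y$, as in \cite[Cor.~6.5]{ZM2}.
\end{remark}

\section{Conclusions}
The dimension-independent rate for the KR transport follows from two
facts. The maps $T_{[k]}$ are holomorphic on weighted
$\ell^1$-neighborhoods of the cube of one fixed radius, which requires
only $(b_j)_j\in\ell^1$. After normalization, different components use
disjoint sets of multiindices, so that together they cost no more than
one holomorphic function. The intermediate results
\cite[Prop.~4.2 and Cor.~5.4]{ZM2}, on product domains of holomorphy
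and on the inverse of $\tilde T$, are not needed for the theorem, and
we have not reproved them.

\appendix

\section{Proofs of Sec.~\ref{sec:KR}}
\subsection{Lemma \ref{lem:regular}}
\begin{proof}
  Let $H$ be regular. Each $H_k(\bx_{[k-1]},\cdot)$ is a bijection of
  $[-1,1]$. Solving for one coordinate after another shows that $H$
  and $H_{[k]}$ are bijections with triangular inverses. They are
  continuous on compact metric spaces, hence homeomorphisms. For
  regular $G$ and $H$, one dimensional calculus gives
  \begin{equation}\label{eq:chain}
    \partial_k(G\circ H)_k=(\partial_kG_k\circ H_{[k]})\,\partial_kH_k,
    \qquad
    \partial_k(H^{-1})_k=\frac1{\partial_kH_k\circ H_{[k]}^{-1}},
  \end{equation}
  so $G\circ H$ and $H^{-1}$ are regular. Finally, substituting in
  $x_k$, then in $x_{k-1}$, and so on, we get for measurable
  $\phi\ge0$
  \[
    \int_{U_k}(\phi\circ H_{[k]})\,g\dd\mu
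    =\int_{U_k}\big((\phi\tilde g)\circ H_{[k]}\big)
    \prod_{j\le k}\partial_jH_j\dd\mu
    =\int_{U_k}\phi\,\tilde g\dd\mu.\qedhere
  \]
\end{proof}

\subsection{Thm.~\ref{thm:KR}}
\begin{proof}
  The functions $\hat f_{*,k}$ are continuous and positive, and
  $\int_{-1}^1\hat f_{*,k}(\cdot,t)\dd t=2\hat f_{*,k-1}$. Thus $F_*$
  is regular, and $\prod_{j\le k}\partial_jF_{*,j}=\hat f_{*,k}$ by
  telescoping. By Lemma \ref{lem:regular}, all marginals of
  $(F_\rho)_\sharp\rho$ and $(F_\pi)_\sharp\pi$ have density $1$, so
  both measures equal $\mu$. Hence $T$ is regular and
  $T_\sharp\rho=\pi$. Applying \eqref{eq:chain} to
  $F_\pi\circ T=F_\rho$ gives \eqref{eq:jac}. Dividing \eqref{eq:jac}
  by the same identity for $k-1$ gives the bounds on $\partial_kT_k$.

  Let $T'$ be measurable, monotone and triangular with
  $T'_\sharp\rho=\pi$. Then $H:=F_\pi\circ T'\circ F_\rho^{-1}$ is
  monotone and triangular and preserves $\mu$. Suppose that
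  $H_{[k-1]}$ is the identity a.e., which is vacuous for $k=1$. Test
  $H_\sharp\mu=\mu$ on the sets $\{\bx_{[k-1]}\in E,\ x_k\le a\}$ with
  $E$ Borel and $a\in(-1,1)$ rational. For a.e.\ $\bx_{[k-1]}$ and all
  such $a$, it follows that $\{t:H_k(\bx_{[k-1]},t)\le a\}$ has length
  $a+1$. By monotonicity this set is $[-1,a)$ or $[-1,a]$. Therefore
  $H_k(\bx_{[k-1]},t)=t$ for $|t|<1$. By induction $H$ is the identity
  $\mu$-a.e., that is, $T'=T$ holds $\rho$-a.e. If $T'$ is continuous
  then $T'=T$ everywhere, since $\rho$ has full support.
\end{proof}

\section{Proofs of Sec.~\ref{sec:an}}
In the first two proofs we omit the index $*$.

\subsection{Lemma \ref{lem:marg}}
\begin{proof}
  The set $K:=\Phi(U)$ is compact and convex. Choose $r_0>0$, the same
  for both measures, such that the open $2r_0$-neighborhood of $K$ in
  $Z_\C$ lies in $O_Z$. On the $r_0$-neighborhood, Cauchy's estimate
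  along complex lines bounds the derivative of $\frf$ by
  $\ell:=L/r_0$. This neighborhood is convex, so $\frf$ is
  $\ell$-Lipschitz on it. Let $r:=M/(2\ell)<r_0$. Since $\frf\ge M$ on
  $K$, the function $\frf$ maps the $r$-neighborhood of $K$ into $Q$.

  For $\bt\in U$ and $\bz,\bz'\in\C^k$ we have
  $\|\Phi(\bz,\bt)-\Phi(\bz',\bt)\|_{Z_\C}\le\|\bz-\bz'\|_b$. Hence
  $\bz\mapsto\frf(\Phi(\bz,\bt))$ is holomorphic, $Q$-valued and
  $\ell$-Lipschitz on $\Omega_r^k$. Averaging over $\bt$ preserves all
  three properties: the first by Cauchy's formula and Fubini's
  theorem, the second because $Q$ is closed and convex, and the third
  by the triangle inequality.
\end{proof}

\subsection{Lemma \ref{lem:key}}
\begin{proof}
  Let $\kappa:=\max\{2L/M,\,8L\ell/M^2\}$. Integrating along the
  segment from $-1$ to $z_j$ in \eqref{eq:F} extends $F_j$
  holomorphically to $\Omega_r^j$, with
  $\partial_jF_j=\hat f_j/\hat f_{j-1}\neq0$.

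  {\bf Step 1.} We vary the last variable. If $(\bz_{[j-1]},w)$ and
  $(\bz_{[j-1]},w')$ belong to $\Omega_r^j$, then the values of $F_j$
  at these points differ by $(w-w')\zeta/\hat f_{j-1}(\bz_{[j-1]})$.
  Here $\zeta$ is the average of $\hat f_j$ over the segment joining
  them, so $\zeta\in Q$. Elements of $Q$ have modulus in $[M/2,L]$,
  and thus
  \begin{equation}\label{eq:diag}
    \kappa^{-1}|w-w'|\le|F_j(\bz_{[j-1]},w)-F_j(\bz_{[j-1]},w')|
    \le\kappa|w-w'|.
  \end{equation}
  Applied to the first coordinate in which two points differ, this
  shows that $F_{[k]}$ is injective on $\Omega_r^k$. Its Jacobian
  matrix is triangular with nonzero diagonal. By the inverse function
  theorem, $F_{[k]}$ is biholomorphic onto an open set.

  {\bf Step 2.} We vary the other variables. Fix $\bz\in\Omega_r^k$
  and $\bx\in U_k$, and let
  \[
    u_0:=0,\qquad u_j:=\|\bz_{[j]}-\bx_{[j]}\|_b,\qquad
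    v_j:=|F_j(\bz_{[j]})-F_j(\bx_{[j]})|.
  \]
  For $t\in[-1,1]$, Lemma \ref{lem:marg} yields
  \[
    \left|\frac{\hat f_j(\bz_{[j-1]},t)}{\hat f_{j-1}(\bz_{[j-1]})}
    -\frac{\hat f_j(\bx_{[j-1]},t)}{\hat f_{j-1}(\bx_{[j-1]})}\right|
    \le\Big(\frac2M+\frac{2L}{M^2}\Big)\ell u_{j-1}
    \le\frac\kappa2u_{j-1}.
  \]
  Integrating over the real interval $[-1,x_j]$, we obtain
  $|F_j(\bz_{[j-1]},x_j)-F_j(\bx_{[j]})|\le\kappa u_{j-1}$. Together
  with \eqref{eq:diag} for $w=z_j$ and $w'=x_j$, this gives
  \begin{equation}\label{eq:two}
    v_j\le\kappa|z_j-x_j|+\kappa u_{j-1},\qquad
    |z_j-x_j|\le\kappa v_j+\kappa^2u_{j-1}.
  \end{equation}

  {\bf Step 3.} Multiply both inequalities in \eqref{eq:two} by $b_j$.
  Summing the first gives $\sum_{j\le k}b_jv_j\le\kappa(1+\beta)u_k$.
  The second becomes $u_j\le(1+\kappa^2b_j)u_{j-1}+\kappa b_jv_j$, and
  iterating it gives
  \[
    u_k\le\kappa\prod_{i\le k}(1+\kappa^2b_i)\sum_{j\le k}b_jv_j
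    \le A\sum_{j\le k}b_jv_j,\qquad A:=\kappa e^{\kappa^2\beta}.
  \]
  As $A\ge\kappa(1+\beta)$, we have shown that
  \[
    A^{-1}\|\bz-\bx\|_b\le\|F_{[k]}(\bz)-F_{[k]}(\bx)\|_b
    \le A\|\bz-\bx\|_b.
  \]
  Since $F_{[k]}(U_k)=U_k$, minimizing over $\bx\in U_k$ proves
  \eqref{eq:key}.
\end{proof}

\subsection{Prop.~\ref{prop:hol}}
\begin{proof}
  Let $G:=F_{\pi,[k]}$ and $V:=\Omega_{As}^k$. If $\bz\in\Omega_r^k$
  and $G(\bz)\in V$, then $D(\bz)<A^2s=r/2$ by \eqref{eq:key}. Hence
  \[
    V\cap G(\Omega_r^k)=V\cap G(\{\bz\in\C^k:D(\bz)\le r/2\}).
  \]
  The left-hand side is open and contains $U_k$. The right-hand side
  is closed in $V$, because $\{D\le r/2\}$ is compact. Since $V$ is
  connected, $V\subseteq G(\Omega_r^k)$. Thus $G^{-1}:V\to\Omega_r^k$
  is holomorphic, and by injectivity it extends the real inverse. By
  \eqref{eq:key} again, $F_{\rho,[k]}$ maps $\Omega_s^k$ into $V$. The
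  required extension is $G^{-1}\circ F_{\rho,[k]}$.
\end{proof}

\section{Proofs of Sec.~\ref{sec:conv}}
\subsection{Lemma \ref{lem:cheb}}
Let $\cF$ be the set of finitely supported sequences in $\N_0$, and
write $\brho^\bnu:=\prod_j\varrho_j^{\nu_j}$. Padding with zeros is a
bijection
\begin{equation}\label{eq:bij}
  \{(k,\bnu):k\in\N,\ \bnu\in\N_0^k,\ \nu_k\ge1\}
  \longrightarrow\cF\setminus\{0\}.
\end{equation}
Step 2 below is Bernstein's classical bound for Chebyshev
coefficients. The choice of radii in Step 3 follows \cite{CDS,CCS},
and the weight $\brho^{(1-p)\bnu}$ follows \cite[App.~C.1]{ZM2}.

\begin{proof}[Proof of Lemma \ref{lem:cheb}]
  {\bf Step 1.} We fix the constants. Let
  \[
    \lambda:=1+\frac s{3\beta},\qquad
    a_j:=\frac4s\,b_j^p(1+b_j)^{1-p}.
  \]
  The sequence $(a_j)_j$ is summable. Choose $J$ with
  $\sum_{j>J}a_j\le\frac1{2e}$, and then $\alpha\in(0,1]$ so small
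  that $\varrho_j\le\lambda$ for $j\le J$. Since $\alpha\le1$, we have
  $\frac4sb_j\varrho_j^{1-p}\le a_j$ for all $j$.

  Replace $\nu_k$ by $\max\{1,\nu_k\}$ and apply \eqref{eq:bij}. This
  maps the pairs $(k,\bnu)$ with $\bnu\in\Lambda_{\eps,k}$ at most
  two-to-one into $\{\bnu\in\cF:\brho^{-\bnu}\ge\eps\}$. Therefore
  \[
    N_\eps\le2\eps^{-p}\sum_{\bnu\in\cF}\brho^{-p\bnu}
    =2\eps^{-p}\prod_{j\in\N}(1-\varrho_j^{-p})^{-1}=:C_0\eps^{-p}.
  \]
  The product is finite because
  $\varrho_j^{-p}<\min\{1,(b_j/\alpha)^p\}$.

  {\bf Step 2.} We expand $g_k$. Let $R_j\ge1$ satisfy
  $\sum_jb_j(R_j-1)<s$. If $w=te^{i\theta}$ with
  $R_j^{-1}\le t\le R_j$, then
  \[
    \Big|\frac{w+w^{-1}}2-\cos\theta\Big|
    \le\frac{|t-1|+|t^{-1}-1|}2\le R_j-1.
  \]
  Hence $\bw\mapsto g_k\big((\frac12(w_j+w_j^{-1}))_{j\le k}\big)$ is
  holomorphic and bounded by $B$ near the product of the annuli
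  $R_j^{-1}\le|w_j|\le R_j$. It is invariant under each substitution
  $w_j\mapsto w_j^{-1}$. On the unit torus its Laurent series
  therefore regroups into the absolutely convergent expansion
  \[
    g_k=\sum_{\bnu\in\N_0^k}c_{k,\bnu}\tau_\bnu\quad\text{on }U_k,
    \qquad
    \tau_\bnu(\cos\theta_1,\dots,\cos\theta_k)
    :=\prod_{j\le k}\cos(\nu_j\theta_j),
  \]
  in the Chebyshev polynomials $\tau_\bnu$. Here $c_{k,\bnu}$ is real
  and equals $2^{|\supp\bnu|}$ times the Laurent coefficient of
  $\bw^\bnu$. By Cauchy's estimate,
  \begin{equation}\label{eq:bern}
    |c_{k,\bnu}|\le2^{|\supp\bnu|}B\prod_jR_j^{-\nu_j}.
  \end{equation}
  The terms with $\nu_k=0$ add up to $\mean{g_k}$. Using
  \eqref{eq:bij}, we write the remaining coefficients of all the $g_k$
  as a single family $(c_\bnu)_{\bnu\in\cF\setminus\{0\}}$.

  {\bf Step 3.} We sum this family. Given $\bnu$, let
  $n:=\sum_{j>J}\nu_j$ and choose
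  \[
    R_j:=\lambda\quad(j\le J),\qquad
    R_j:=1+\frac{s\nu_j}{2b_j\max\{1,n\}}\quad(j>J).
  \]
  Then $\sum_jb_j(R_j-1)\le\frac s3+\frac s2<s$. For $j\le J$ we have
  $\varrho_j^{1-p}/R_j\le\lambda^{-p}$. For $j>J$ with $\nu_j\ge1$,
  \[
    2\Big(\frac{\varrho_j^{1-p}}{R_j}\Big)^{\nu_j}
    \le\Big(\frac{4nb_j\varrho_j^{1-p}}{s\nu_j}\Big)^{\nu_j}
    \le\frac{(na_j)^{\nu_j}}{\nu_j!}.
  \]
  With the convention $0^0=1$, \eqref{eq:bern} thus gives
  \[
    |c_\bnu|\brho^{(1-p)\bnu}\le
    2^JB\prod_{j\le J}\lambda^{-p\nu_j}\cdot
    n^n\prod_{j>J}\frac{a_j^{\nu_j}}{\nu_j!}.
  \]
  Sum over $\nu_1,\dots,\nu_J$ by the geometric series, and over
  $(\nu_j)_{j>J}$ with fixed $n$ by the multinomial theorem. Since
  $n^n\le e^nn!$,
  \begin{equation}\label{eq:sum}
    \sum_{\bnu\neq0}|c_\bnu|\brho^{(1-p)\bnu}
    \le\frac{2^JB}{(1-\lambda^{-p})^J}
    \sum_{n\ge0}\frac{n^n}{n!}\Big(\sum_{j>J}a_j\Big)^n
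    \le\frac{2^{J+1}B}{(1-\lambda^{-p})^J}=:C_1B.
  \end{equation}

  {\bf Step 4.} We truncate. Let $p_k$ be the sum of the terms
  $c_{k,\bnu}\tau_\bnu$ with $\bnu\in\Lambda_{\eps,k}$ and
  $\nu_k\ge1$. Lowering an entry of a multiindex keeps it in
  $\Lambda_{\eps,k}$, so $p_k\in\bbP_{\Lambda_{\eps,k}}$. As
  $\|\tau_\bnu\|_\infty=1$, \eqref{eq:sum} implies
  \[
    \sum_{k\in\N}\|g_k-\mean{g_k}-p_k\|_\infty
    \le\sum_{\brho^{-\bnu}<\eps}|c_\bnu|
    \le\eps^{1-p}\sum_{\bnu\neq0}|c_\bnu|\brho^{(1-p)\bnu}
    \le C_1B\eps^{1-p}.\qedhere
  \]
\end{proof}

\subsection{Thm.~\ref{thm:T}}
\begin{proof}
  {\bf Step 1.} We write $T$ in the form of the ansatz. By Lemma
  \ref{lem:marg} and Prop.~\ref{prop:hol}, the function
  \[
    h_k:=\frac{\sqrt{\hat f_{\rho,k}}}
    {\sqrt{\hat f_{\pi,k}\circ T_{[k]}}},
  \]
  defined with principal square roots, is holomorphic on $\Omega_s^k$.
  Square roots of elements of $Q$ have arguments strictly between
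  $-45^\circ$ and $45^\circ$. So
  $\{\sqrt\zeta/\sqrt\xi:\zeta,\xi\in Q\}$ is a compact subset of the
  open right half-plane, and there is $m\in(0,1]$, independent of $k$,
  with $\operatorname{Re}h_k\ge m$ and $|h_k|\le1/m$. The mean
  $\mean{h_k}$ is holomorphic and obeys the same bounds. Thus
  $g_k:=h_k/\mean{h_k}$ is holomorphic on $\Omega_s^k$, and
  \[
    |g_k|\le m^{-2}\text{ on }\Omega_s^k,\qquad
    g_k\ge m^2\text{ on }U_k,\qquad\mean{g_k}=1.
  \]
  By \eqref{eq:jac}, on $U_k$ the function $g_k^2$ equals
  $\partial_kT_k$ times a positive function of $\bx_{[k-1]}$. Since
  $\int_{-1}^1\partial_kT_k\dd x_k=2$, we obtain the first of the
  identities
  \begin{equation}\label{eq:quot}
    \partial_kT_k=\frac{2g_k^2}{\int_{-1}^1g_k^2\dd x_k},\qquad
    \partial_k\tilde T_k=\frac{2(1+p_k)^2}{\int_{-1}^1(1+p_k)^2\dd x_k}.
  \end{equation}
  The second is the derivative of \eqref{eq:ansatz}.

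  {\bf Step 2.} We choose the polynomials. Lemma \ref{lem:cheb}
  provides $p_k\in\bbP_{\Lambda_{\eps,k}}$ with
  \begin{equation}\label{eq:gp}
    \sum_{k\in\N}\|g_k-(1+p_k)\|_\infty\le C\eps^{1-p}.
  \end{equation}
  Hence there is $\eps_0\in(0,1]$ such that $1+p_k\ge m^2/2$ on $U_k$
  for all $k$ and all $\eps\le\eps_0$. For $\eps>\eps_0$ we use
  instead the polynomials belonging to $\eps=1$, namely $p_k=0$. They
  satisfy the same lower bound, and they satisfy \eqref{eq:gp} with
  $C\eps_0^{p-1}$ in place of $C$. In both cases $\tilde T$ is
  regular. As the logarithm is Lipschitz on $[m^2/2,\infty)$, the
  numbers $\delta_k:=\|\log g_k-\log(1+p_k)\|_\infty$ satisfy
  $\sum_k\delta_k\le C\eps^{1-p}$.

  {\bf Step 3.} We compare the two quotients in \eqref{eq:quot}. The
  ratio of their numerators lies in $[e^{-2\delta_k},e^{2\delta_k}]$,
  and hence so does the ratio of their denominators. Therefore
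  \[
    \|\log\partial_kT_k-\log\partial_k\tilde T_k\|_\infty\le4\delta_k,
    \qquad
    \|\partial_kT_k-\partial_k\tilde T_k\|_\infty
    \le(L/M)^2(e^{4\delta_k}-1)\le C\delta_k,
  \]
  where we used that $\delta_k$ is bounded uniformly in $k$ and
  $\eps$. Both $T_k$ and $\tilde T_k$ equal $-1$ at $x_k=-1$, so
  integration gives $\|T_k-\tilde T_k\|_\infty\le C\delta_k$. Summing
  over $k$ proves \eqref{eq:T}. The last claim of the theorem follows
  from $N_\eps\le C_0\eps^{-p}$.
\end{proof}

\subsection{Cor.~\ref{cor:poly}}
\begin{proof}
  With $h_k$ and $m$ as above and $h_0:=1$, apply Lemma \ref{lem:cheb}
  to $g_k:=h_k^2/h_{k-1}^2$ and $B:=m^{-4}$. Let
  $\Delta_k:=g_k-\mean{g_k}-p_k$. On $U_k$ we have $g_k=\partial_kT_k$
  by \eqref{eq:jac}, and so $\bar g_k=1$. Since $\mean{g_k}$ does not
  depend on $x_k$,
  \[
    \partial_kT_k-\partial_k\tilde T_k=\Delta_k-\bar\Delta_k,
    \qquad\text{whence}\qquad
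    \sum_k\|\partial_kT_k-\partial_k\tilde T_k\|_\infty\le C\eps^{1-p}.
  \]
  For small $\eps$ this implies
  $\partial_k\tilde T_k\ge\frac12(M/L)^2$ for all $k$. For the
  remaining $\eps$ take $p_k=0$, as in Step 2 above. By construction
  $\tilde T_k(\bx_{[k-1]},\pm1)=\pm1$, so $\tilde T$ is regular. The
  other two terms in \eqref{eq:T} are bounded by integrating in $x_k$
  and by Lipschitz continuity of the logarithm on
  $[\frac12(M/L)^2,\infty)$.
\end{proof}

\section{Proofs of Sec.~\ref{sec:meas}}
\subsection{Thm.~\ref{thm:meas}}
\begin{proof}
  {\bf Step 1.} We show \eqref{eq:div}. Let $\tilde f_k$ be the
  density of the marginal of $\tilde\pi$ on $U_k$ given by Lemma
  \ref{lem:regular}. By that lemma and \eqref{eq:jac},
  \[
    \frac{\tilde f_k}{\hat f_{\pi,k}}\circ\tilde T_{[k]}
    =\frac{\hat f_{\pi,k}\circ T_{[k]}}
          {\hat f_{\pi,k}\circ\tilde T_{[k]}}
    \prod_{j=1}^k\frac{\partial_jT_j}{\partial_j\tilde T_j}
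    \qquad\text{on }U_k.
  \]
  By Lemma \ref{lem:marg}, $\log\hat f_{\pi,k}$ is
  $(\ell/M)$-Lipschitz on $U_k$. Since $\tilde T_{[k]}$ is onto,
  \eqref{eq:T} yields
  \[
    \Big\|\log\frac{\tilde f_k}{\hat f_{\pi,k}}\Big\|_\infty
    \le\sum_{j\in\N}\Big(\frac{\ell b_j}M\|T_j-\tilde T_j\|_\infty
    +\|\log\partial_jT_j-\log\partial_j\tilde T_j\|_\infty\Big)
    \le C\eps^{1-p}=:\delta
  \]
  for all $k$. Thus
  $e^{-\delta}\pi(E)\le\tilde\pi(E)\le e^\delta\pi(E)$ for every Borel
  set $E$ that depends on finitely many coordinates. These sets form
  an algebra generating the Borel $\sigma$-algebra, so the
  inequalities hold for all Borel sets by the monotone class theorem.
  Consequently $\tilde\pi$ has a $\pi$-density $\varphi$ with
  $|\varphi-1|\le e^\delta-1\le C\eps^{1-p}$. Now \eqref{eq:div}
  follows from $|\sqrt\varphi-1|\le|\varphi-1|$ and
  \[
    \int\varphi\log\varphi\dd\pi\le\int\varphi(\varphi-1)\dd\pi
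    =\int(\varphi-1)^2\dd\pi.
  \]

  {\bf Step 2.} We show \eqref{eq:W}. The measure
  $(\tilde T,T)_\sharp\rho$ is a coupling of $\tilde\pi$ and $\pi$;
  this standard choice is also made in \cite[Sec.~3.1]{BHKMS}. By
  \eqref{eq:T},
  \[
    W_q(\tilde\pi,\pi)\le\sum_{j\in\N}\omega_j\|T_j-\tilde T_j\|_\infty
    \le C\eps^{1-p}.
  \]
  On $Y$, the coupling
  $(\Phi_\pi\circ\tilde T,\Phi_\pi\circ T)_\sharp\rho$ gives the same
  estimate with $b_j$ in place of $\omega_j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHH}
R.~Baptista, B.~Hosseini, and A.~W. Hsu.
\newblock Approximating measures on function spaces: transport and
truncation, 2026.
\newblock arXiv:2609.17802.

\bibitem{BHKMS}
R.~Baptista, B.~Hosseini, N.~B. Kovachki, Y.~Marzouk, and A.~Sagiv.
\newblock An approximation theory framework for measure-transport
sampling algorithms, 2023.
\newblock arXiv:2302.13965.

\bibitem{BKM}
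V.~I. Bogachev, A.~V. Kolesnikov, and K.~V. Medvedev.
\newblock Triangular transformations of measures.
\newblock {\em Mat. Sb.}, 196(3):3--30, 2005.

\bibitem{CCS}
A.~Chkifa, A.~Cohen, and C.~Schwab.
\newblock Breaking the curse of dimensionality in sparse polynomial
approximation of parametric PDEs.
\newblock {\em J. Math. Pures Appl.}, 103(2):400--428, 2015.

\bibitem{CDS}
A.~Cohen, R.~DeVore, and C.~Schwab.
\newblock Analytic regularity and polynomial approximation of
parametric and stochastic elliptic PDE's.
\newblock {\em Anal. Appl. (Singap.)}, 9(1):11--47, 2011.

\bibitem{DS}
M.~Dashti and A.~M. Stuart.
\newblock The Bayesian approach to inverse problems.
\newblock In {\em Handbook of uncertainty quantification}, pages
311--428. Springer, Cham, 2017.

\bibitem{EM}
T.~A. El~Moselhy and Y.~M. Marzouk.
\newblock Bayesian inference with optimal maps.
\newblock {\em J. Comput. Phys.}, 231(23):7815--7850, 2012.

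\bibitem{Knothe}
H.~Knothe.
\newblock Contributions to the theory of convex bodies.
\newblock {\em Michigan Math. J.}, 4:39--52, 1957.

\bibitem{Noshiro}
K.~Noshiro.
\newblock On the theory of schlicht functions.
\newblock {\em J. Fac. Sci. Hokkaido Imp. Univ. Ser. I}, 2:129--155,
1934--1935.

\bibitem{Rosenblatt}
M.~Rosenblatt.
\newblock Remarks on a multivariate transformation.
\newblock {\em Ann. Math. Statist.}, 23:470--472, 1952.

\bibitem{Warschawski}
S.~E. Warschawski.
\newblock On the higher derivatives at the boundary in conformal
mapping.
\newblock {\em Trans. Amer. Math. Soc.}, 38(2):310--340, 1935.

\bibitem{WZ}
J.~Westermann and J.~Zech.
\newblock Measure transport via polynomial density surrogates, 2023.
\newblock arXiv:2311.04172.

\bibitem{ZM1}
J.~Zech and Y.~Marzouk.
\newblock Sparse approximation of triangular transports. Part I: the
finite dimensional case.
\newblock {\em Constr. Approx.}, 55(3):919--986, 2022.
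\newblock arXiv:2006.06994.

\bibitem{ZM2}
J.~Zech and Y.~Marzouk.
\newblock Sparse approximation of triangular transports. Part II: the
infinite dimensional case.
\newblock {\em Constr. Approx.}, 55(3):987--1036, 2022.
\newblock arXiv:2107.13422.

\end{thebibliography}
\end{document}
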